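\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\D}{\mathbb D}

\begin{document}

\centerline{\bf A Short Proof of Conformal Spectral Stability}
\centerline{\bf for the Dirichlet Laplacian}

\vskip 0.3cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\small ABSTRACT}
\vskip 0.1cm
{\small
Burenkov, Gol'dshtein and Ukhlov bounded the difference of the Dirichlet eigenvalues of two conformal regular domains by the $L^{1,2}$-distance between their Riemann mappings. We deduce this theorem from the min-max principle, one integration by parts and the Cauchy--Schwarz inequality for a power series. The argument does not use conformal regularity, so it applies to all simply connected plane domains of finite area. The detailed form of the theorem, with its original constant, takes a single application of the H\"older inequality.
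}

\section{Introduction}

We are concerned with the way the spectrum of the problem
$$
-\Delta u=\lambda u\ \text{ in }\Omega,\qquad u\vert_{\partial\Omega}=0,
$$
depends on a simply connected domain $\Omega\subset\mathbb C$ of finite area. This spectrum is discrete, and we list the eigenvalues with their multiplicities as
$$
0<\lambda_1[\Omega]\le\lambda_2[\Omega]\le\dots
$$
Throughout, $\D$ is the unit disc, $\|\cdot\|_p$ is the norm of $L^p(\D)$, the mappings $\varphi_j:\D\to\Omega_j$, $j=1,2$, are conformal homeomorphisms, and
$$
c_n=\max\{\lambda_n^2[\Omega_1],\lambda_n^2[\Omega_2]\}.
$$
The area of $\Omega_j$ equals $\|\varphi_j'\|_2^2$. For holomorphic $\varphi$ we write $\|\varphi\mid L^{1,p}(\D)\|=\|\varphi'\|_p$. (Using the Euclidean norm of $\nabla\varphi$ multiplies this seminorm by $\sqrt2$, and the estimates below remain true.)

Lamberti and Lanza de Cristoforis \cite{LL} obtained Lipschitz estimates for the eigenvalues in terms of the $L^{1,\infty}$-distance between mappings that parametrize the domains. Burenkov, Gol'dshtein and Ukhlov replaced it by the $L^{1,2}$-distance for {\it conformal regular} domains, that is, when $\varphi_j'\in L^p(\D)$ for some $p>2$. Following them, denote by $G_{p,\tau}$ the class of conformal mappings of $\D$ with $\|\varphi\mid L^{1,p}(\D)\|\le\tau$.

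\begin{thm}\label{thm:BGU}\cite[Theorem 1.2]{BGU}
Let $2<p\le\infty$ and $\tau>0$. There is a constant $B_{p,\tau}>0$ for which
\begin{equation}\label{eq:BGU}
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|\le c_nB_{p,\tau}\|\varphi_1-\varphi_2\mid L^{1,2}(\D)\|
\end{equation}
whenever $\varphi_1,\varphi_2\in G_{p,\tau}$ and $n\in\mathbb N$.
\end{thm}

The proof in \cite{BGU} begins with a compact weighted embedding, which yields the spectral theory of a weighted problem in $\D$. It continues with a nonlinear comparison of two Rayleigh quotients on spans of weighted eigenfunctions. The Sobolev inequality then leads to an $L^s$-distance between the weights, and a further estimate leads to the $L^{1,2}$-distance. Gol'dshtein, Pchelintsev and Ukhlov estimated the constant in \cite{GPU1} and carried the same scheme over to divergence form operators in \cite{GPU2}.

We prove a stronger statement by a shorter argument. Let
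$$
R_j(z)=(1-|z|^2)|\varphi_j'(z)|
$$
be the conformal radius of $\Omega_j$ at the point $\varphi_j(z)$.

\begin{thm}\label{thm:main}
If $\Omega_1$ and $\Omega_2$ have finite area, then for every $n\in\mathbb N$
\begin{equation}\label{eq:root}
\big|\lambda_n[\Omega_1]^{-1/2}-\lambda_n[\Omega_2]^{-1/2}\big|
\le\|R_1-R_2\|_\infty\le\frac1{\sqrt\pi}\,\|\varphi_1'-\varphi_2'\|_2
\end{equation}
and
\begin{equation}\label{eq:main}
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|
\le\frac{c_n}{\pi}\big(\|\varphi_1'\|_2+\|\varphi_2'\|_2\big)\|\varphi_1'-\varphi_2'\|_2 .
\end{equation}
In particular, \eqref{eq:BGU} holds for all $2\le p\le\infty$ with $B_{p,\tau}=2\tau\pi^{-1/2-1/p}$.
\end{thm}

The proof, given in Sections 2 and 3, rests on two observations. First, $\lambda_n[\Omega_j]^{-1/2}$ is a max-min of the norms $\|\varphi_j'f\|_2$ over test functions $f$ that do not depend on $j$. Hence the triangle inequality compares the two spectra, and no weighted problem has to be solved. Second, the difference $\varphi_1'-\varphi_2'$ is holomorphic. Its $L^2$-norm therefore bounds it pointwise, by exactly the weight that appears in the Hardy inequality. This removes both the Sobolev inequality and the condition $p>2$.

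Section 4 recovers the detailed form \cite[Theorem 4.3]{BGU} of Theorem \ref{thm:BGU}, with the same constant, directly from Section 2. Section 5 contains complements that are not needed for these proofs.

The individual tools are classical. Lemma \ref{lem:compare} is Weyl's min-max perturbation argument. Reciprocal eigenvalues were already used for stability in \cite{LL}; see also \cite{LP} for perturbations of a mass density, and Liu \cite{Liu} for estimates of $\lambda_n^{-1}$ and $\lambda_n^{-1/2}$ on compact surfaces in terms of K\"ahler potentials. The Hardy inequality was combined with conformal mappings by Ancona \cite{An}, and was applied to spectral stability under shrinking of a domain by Davies \cite{Da2}. What we add is its combination with the pointwise bound for $\varphi_1'-\varphi_2'$. We do not know of an earlier statement of Theorem \ref{thm:main}.

\section{The eigenvalue problem in the unit disc}

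Test functions are taken to be real valued. The one fact we need about the eigenvalues is the min-max principle \cite[Section 4.5]{Da1}:
\begin{equation}\label{eq:minmax}
\lambda_n[\Omega]=\inf_{\substack{L\subset C_0^\infty(\Omega)\\ \dim L=n}}\ \max_{u\in L\setminus\{0\}}
\frac{\|\nabla u\mid L^2(\Omega)\|^2}{\|u\mid L^2(\Omega)\|^2}.
\end{equation}
Here $C_0^\infty(\Omega)$ may be used in place of $W_0^{1,2}(\Omega)$ because it is dense in that space. Put
$$
S=\{f\in C_0^\infty(\D):\|\nabla f\|_2=1\}.
$$

\begin{lem}\label{lem:compare}
If $\Omega_1$ and $\Omega_2$ have finite area, then for $n\in\mathbb N$ and $k=1,2$
\begin{equation}\label{eq:compare}
\big|\lambda_n[\Omega_1]^{-k/2}-\lambda_n[\Omega_2]^{-k/2}\big|
\le\sup_{f\in S}\Big|\|\varphi_1'f\|_2^k-\|\varphi_2'f\|_2^k\Big|.
\end{equation}
\end{lem}

\begin{proof}
The substitution $f=u\circ\varphi_j$ is a linear bijection of $C_0^\infty(\Omega_j)$ onto $C_0^\infty(\D)$. The Jacobian of $\varphi_j$ is $|\varphi_j'|^2$, and $|\nabla f|=(|\nabla u|\circ\varphi_j)|\varphi_j'|$. So the quotient in \eqref{eq:minmax} equals $\|\nabla f\|_2^2/\|\varphi_j'f\|_2^2$. Raising \eqref{eq:minmax} to the power $-k/2$, we get
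\begin{equation}\label{eq:maxmin}
\lambda_n[\Omega_j]^{-k/2}=\sup_{\substack{L\subset C_0^\infty(\D)\\ \dim L=n}}\ \min_{f\in L\cap S}\|\varphi_j'f\|_2^k .
\end{equation}
If two functions on $S$ differ by at most $\delta$, then so do their minima over each $L\cap S$, and so do the suprema of these minima.
\end{proof}

\section{Estimates in the $L^{1,2}$-seminorm}

The next lemma consists of the Hardy inequality for the hyperbolic metric (see, for example, \cite{Av}) and the standard pointwise bound in the Bergman space \cite{DS}. We prove both.

\begin{lem}\label{lem:disc}
Let $f\in S$, let $g$ be holomorphic in $\D$, and let $z\in\D$. Then
$$
{\rm(i)}\quad\Big\|\frac{f}{1-|\cdot|^2}\Big\|_2\le1,
\qquad\qquad
{\rm(ii)}\quad(1-|z|^2)|g(z)|\le\frac{\|g\|_2}{\sqrt\pi}.
$$
\end{lem}

\begin{proof}
(i) The vector field $V=(x,y)/(1-|z|^2)$, $z=x+iy$, has divergence $2/(1-|z|^2)^2$. Integrating the term $2fV\cdot\nabla f=V\cdot\nabla(f^2)$ by parts, we obtain
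$$
0\le\iint\limits_{\D}|\nabla f+fV|^2\,dxdy=1-\iint\limits_{\D}\frac{2-|z|^2}{(1-|z|^2)^2}\,f^2\,dxdy,
$$
and $2-|z|^2\ge1$.

(ii) If $g(z)=\sum_{m\ge0}a_mz^m$, then by the Cauchy--Schwarz inequality
\[
|g(z)|^2\le\sum_{m\ge0}\frac{|a_m|^2}{m+1}\,\sum_{m\ge0}(m+1)|z|^{2m}
=\frac{\|g\|_2^2}{\pi}\cdot\frac1{(1-|z|^2)^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:BGU} and \ref{thm:main}]
For $f\in S$, the triangle inequality and (i) give
$$
\Big|\|\varphi_1'f\|_2-\|\varphi_2'f\|_2\Big|
\le\big\|(|\varphi_1'|-|\varphi_2'|)f\big\|_2
=\Big\|\frac{(R_1-R_2)f}{1-|\cdot|^2}\Big\|_2\le\|R_1-R_2\|_\infty .
$$
By \eqref{eq:compare} with $k=1$, this proves the first inequality in \eqref{eq:root}. The second follows from (ii) with $g=\varphi_1'-\varphi_2'$.

In the same way \eqref{eq:maxmin}, (i) and (ii) give $\lambda_n[\Omega_j]^{-1/2}\le\|R_j\|_\infty\le\|\varphi_j'\|_2/\sqrt\pi$. Now \eqref{eq:main} follows from the identity
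\begin{equation}\label{eq:identity}
|\lambda-\mu|=\lambda\mu\,(\lambda^{-1/2}+\mu^{-1/2})\,|\lambda^{-1/2}-\mu^{-1/2}|
\end{equation}
for $\lambda=\lambda_n[\Omega_1]$, $\mu=\lambda_n[\Omega_2]$, since $\lambda\mu\le c_n$.

Finally, if $\varphi_j\in G_{p,\tau}$ with $p\ge2$, then $\|\varphi_j'\|_2\le\pi^{1/2-1/p}\tau$. Thus $\Omega_j$ has finite area, and \eqref{eq:main} implies \eqref{eq:BGU} with the stated constant.
\end{proof}

\section{On the distance between $|\varphi_1'|$ and $|\varphi_2'|$}

The detailed form of Theorem \ref{thm:BGU} is stated in terms of the best constant $C(q)$ in the Sobolev inequality $\|f\|_q\le C(q)\|\nabla f\|_2$, where $f\in W_0^{1,2}(\D)$ and $2\le q<\infty$. It follows from the case $k=2$ of Lemma \ref{lem:compare}, without Section 3. The H\"older estimate below merges those of \cite[Lemmas 3.2 and 4.1]{BGU}.

\begin{thm}\label{thm:detailed}\cite[Theorem 4.3]{BGU}
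Let $\varphi_1',\varphi_2'\in L^p(\D)$, $2<p\le\infty$, and put $q=4p/(p-2)$, with $q=4$ for $p=\infty$. Then for every $n\in\mathbb N$
$$
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|
\le c_n\,C(q)^2\big(\|\varphi_1'\|_p+\|\varphi_2'\|_p\big)\big\||\varphi_1'|-|\varphi_2'|\big\|_2 .
$$
\end{thm}

\begin{proof}
Use $|\lambda-\mu|=\lambda\mu|\lambda^{-1}-\mu^{-1}|$, inequality \eqref{eq:compare} with $k=2$, and the H\"older inequality with $\frac1p+\frac12+\frac2q=1$:
\begin{align*}
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|
&\le c_n\sup_{f\in S}\iint\limits_{\D}\big(|\varphi_1'|+|\varphi_2'|\big)\big||\varphi_1'|-|\varphi_2'|\big|\,f^2\,dxdy\\
&\le c_n\big(\|\varphi_1'\|_p+\|\varphi_2'\|_p\big)\big\||\varphi_1'|-|\varphi_2'|\big\|_2\,\sup_{f\in S}\|f\|_q^2 .
\end{align*}
The last supremum is at most $C(q)^2$ by definition.
\end{proof}

The measure variation estimate of \cite{BGU} follows as it does there. Since $(a-b)^2\le|a^2-b^2|$ for $a,b\ge0$, the Jacobians $J_{\varphi_j}=|\varphi_j'|^2$ satisfy
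\begin{equation}\label{eq:variation}
\big\||\varphi_1'|-|\varphi_2'|\big\|_2^2\le\|J_{\varphi_1}-J_{\varphi_2}\|_1 ,
\end{equation}
and the right-hand side is the total variation of the signed measure $E\mapsto{\rm meas}\,\varphi_1(E)-{\rm meas}\,\varphi_2(E)$.

\section{Quasidiscs and domains of finite area}

For $K$-quasidiscs, the estimate in \cite[Section 5]{BGU} relies on higher integrability of quasiconformal mappings and has a constant depending on $K$. Quasidiscs are bounded, so \eqref{eq:main} applies to them directly, with an absolute constant.

Conformal regularity can also be dropped from the estimates of Section 4, if the constant is changed. For this we use the Koebe distortion theorem \cite[Theorem 2.5]{Du}: every conformal mapping $\varphi$ of $\D$ satisfies
$$
|\varphi'(z)|\ge\kappa(|z|)\,|\varphi'(0)|,\qquad\kappa(r)=\frac{1-r}{(1+r)^3}.
$$

\begin{lem}\label{lem:Koebe}
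For any conformal mappings $\varphi_1,\varphi_2$ of $\D$,
$$
\|R_1-R_2\|_\infty\le\sqrt{30/\pi}\;\big\||\varphi_1'|-|\varphi_2'|\big\|_2 .
$$
\end{lem}

\begin{proof}
Write $|\varphi_1'|-|\varphi_2'|=vM$, where
$$
v=\log\frac{|\varphi_1'|}{|\varphi_2'|},\qquad M=\int_0^1|\varphi_1'|^t|\varphi_2'|^{1-t}\,dt .
$$
The distortion theorem gives $M(z)\ge\kappa(|z|)M(0)$. The function $v$ is harmonic, so the mean of $v^2$ over each circle $|z|=r$ is at least $v(0)^2$. Hence
$$
\big\||\varphi_1'|-|\varphi_2'|\big\|_2^2\ge v(0)^2M(0)^2\cdot2\pi\int_0^1\kappa(r)^2\,r\,dr
=\frac{\pi}{30}\big(|\varphi_1'(0)|-|\varphi_2'(0)|\big)^2 .
$$
For $z\in\D$, apply this to $\varphi_j\circ T$, where $T(\zeta)=(\zeta+z)/(1+\bar z\zeta)$. By a change of variables the left-hand side stays the same, while $|(\varphi_j\circ T)'(0)|=R_j(z)$.
\end{proof}

Substituting Lemma \ref{lem:Koebe} for the second inequality of \eqref{eq:root} and using \eqref{eq:identity} as before, we arrive at the endpoint $p=2$ of Theorem \ref{thm:detailed}.

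\begin{thm}
If $\Omega_1$ and $\Omega_2$ have finite area, then for every $n\in\mathbb N$
$$
|\lambda_n[\Omega_1]-\lambda_n[\Omega_2]|
\le\frac{\sqrt{30}}{\pi}\,c_n\big(\|\varphi_1'\|_2+\|\varphi_2'\|_2\big)\big\||\varphi_1'|-|\varphi_2'|\big\|_2 .
$$
\end{thm}

By \eqref{eq:variation}, a measure variation estimate therefore holds for all such domains as well.

\end{document}
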